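\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cwedge}{\curlywedge}

\begin{document}
\title[Exponents of Schur and Bogomolov multipliers]{Exponents of Schur and Bogomolov multipliers and the class of the derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20D15, 20F12, 20J06, 14E08}
\keywords{Schur multiplier, Bogomolov multiplier, exponent, finite $p$-group}

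\begin{abstract}
\noindent
Let $G$ be a finite $p$-group whose derived subgroup is a product of normal subgroups of class at most $k$. We show that the exponent of the Schur multiplier of $G$ is at most $p(k+1)\exp G$, and that the exponent of the Bogomolov multiplier divides $\exp G$ when $k<p$. Neither the class nor the derived length of $G$ is restricted.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
Let $G=F/R$ be a free presentation of a finite group, and write $\K(X)$ for the set of commutators of a group $X$. Put
$$G\wedge G=[F,F]/[F,R],\qquad G\cwedge G=[F,F]/\langle \K(F)\cap R\rangle .$$
Both groups are independent of the presentation and map onto $G'$. The kernels of these maps are the \emph{Schur multiplier} $\M(G)$ and the \emph{Bogomolov multiplier} $\B_0(G)$. The dual of $\B_0(G)$ is the unramified Brauer group of the field of invariants of a faithful complex representation of $G$, and so it obstructs the rationality of that field \cite{Bog88,Mor12}.

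How large can the exponents of these groups be in comparison with $\exp G$? It suffices to ask this for $p$-groups. The examples of Bayes, Kautsky and Wamsley \cite{Bay73} and of Vaughan-Lee \cite{VL20} show that $\exp\M(G)$ need not divide $\exp G$. The only known bound in terms of $\exp G$ alone \cite{Mor07} rests on the solution of the restricted Burnside problem. Explicit bounds involve further invariants. If $p$ is odd and $G$ has derived length $d$, then $\exp\M(G)$ divides $(\exp G)^d$ by a theorem of Sambonet \cite{Sam15}. Bounds that depend on the nilpotency class of $G$ can be found in \cite{KT21,VL21,XZ26}.

Moravec \cite{Mor19} conjectured that $\exp\B_0(G)$ always divides $\exp G$, which would imply that $\exp\M(G)$ divides $(\exp G)^2$. The following cases were established by him and by Xing and Zheng.

\begin{theorem}[\cite{Mor19,XZ26}]
\label{t:known}
For a finite $p$-group $G$, each of the following conditions implies that $\exp\B_0(G)$ divides $\exp G$.
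\begin{enumerate}
\item $G$ is metabelian.
\item $G$ is $4$-Engel or has exponent $4$.
\item $G$ has class at most $\max\{5,2p-1\}$.
\end{enumerate}
\end{theorem}

We show that the class of $G$ can be replaced by an invariant that is often much smaller. For $k\ge1$, let $\LL_k(G)$ be the subgroup generated by all $w\in G$ with the following property:
\begin{equation}
\label{eq:levi}
\langle w^{g^i}\mid i\in\Z\rangle\ \text{ has class at most $k$ for every $g\in G$.}
\end{equation}
This characteristic subgroup contains every normal subgroup of class at most $k$, and hence every product of such subgroups. Let $\rho(j)$ denote the least power of $p$ that is greater than $j$, so that $\rho(j)\le pj$. The main result of the paper reads as follows.

\begin{theorem}
\label{t:main}
Let $G$ be a finite $p$-group, and let $N$ be a normal subgroup of $G$ contained in $\LL_k(G)$. Let $b$ be the exponent of $(G/N)\cwedge(G/N)$.
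\begin{enumerate}
\item $\exp(G\wedge G)$ divides $\rho(k+1)\cdot b\cdot\exp G$.
\item $\exp(G\cwedge G)$ divides $\rho(k)\cdot b\cdot\exp G$.
\item If $k<p$, then $\exp(G\cwedge G)$ divides $b\cdot\exp G$.
\end{enumerate}
\end{theorem}

If $G/N$ is abelian, then $b=1$, and the bounds are linear in $\exp G$.

\begin{corollary}
\label{c:linear}
Let $G$ be a finite $p$-group with $G'\le\LL_k(G)$. This holds, for instance, if $G'$ is a product of normal subgroups of $G$ of class at most $k$.
\begin{enumerate}
\item $\exp\M(G)\le p(k+1)\exp G$.
\item If $k<p$, then $\exp(G\cwedge G)$, and hence $\exp\B_0(G)$, divides $\exp G$.
\item If $k\le\exp G-2$, then $\exp\M(G)$ divides $(\exp G)^2$.
\end{enumerate}
\end{corollary}

Part (1) applies to every finite $p$-group, with $k$ the class of $G'$. Part (2) contains the metabelian case of Theorem \ref{t:known} and the case of class at most $2p-1$. Even for $k=1$ its hypothesis bounds neither the class nor the derived length of $G$; see Remark \ref{r:examples}. We record some further consequences.

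\begin{corollary}
\label{c:more}
Let $G$ be a finite group.
\begin{enumerate}
\item Suppose that the derived subgroup of every Sylow subgroup of $G$ has class at most $k$, and let $r$ be the product of the primes dividing $|G|$. Then $\exp\M(G)$ divides $r\cdot\lcm(1,\dots,k+1)\cdot\exp G$.
\item If $G$ is a $p$-group of class at most $2p$, then $\exp(G\cwedge G)$ divides $\exp G$.
\item Let $G$ be a $p$-group with a normal series $1=N_0\le\dots\le N_\ell=G'$ in which each $N_i/N_{i-1}$ is a product of normal subgroups of $G/N_{i-1}$ of class less than $p$. Then $\exp(G\cwedge G)$ divides $(\exp G)^\ell$.
\end{enumerate}
\end{corollary}

These results fall short of the two general questions in the subject. We do not decide Moravec's conjecture, and we do not obtain a bound polynomial in $\exp G$ for all finite groups. We also do not prove that the linear dependence on $k$, or the restriction $k<p$, is optimal.

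The proof takes place in a central extension $H$ of $G$. With $q=\exp G$, the map $x\mapsto x^q$ takes central values, and we have to measure how far it is from being a homomorphism. This reduction goes back to Moravec \cite{Mor07}; see also \cite{VL21}. The collection formula gives estimates involving the class of $H$, so we proceed differently. We extend the power map linearly to the group ring, where it becomes a trace, and filter its values by the powers of the ideal belonging to a nilpotent normal subgroup. Counting cyclic rotations shows that multiplication by $p$ sends level $m$ of this filtration to level $pm$. The result is the identity
$$(wh)^{\rho(k)q}=w^{\rho(k)q}h^{\rho(k)q},$$
valid whenever $w$ lies in a normal subgroup of class at most $k$. The count is of the kind that underlies the integral logarithm of Oliver and Taylor \cite[Chapter 6]{Oli88}, which was related to $\B_0(G)$ in \cite{Gar17}. Part (3) of Theorem \ref{t:main} uses the Lazard correspondence instead. The final passage to a quotient resembles Sambonet's treatment of normal series \cite{Sam15}.

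\section{Preliminaries}
\label{s:prelim}

\noindent
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\subsection{Central extensions}
\label{ss:covers}

A central extension $1\to Z\to H\to G\to1$ is called a \emph{CP extension} if $Z\cap\K(H)=1$. A finite $p$-group $G$ has a Schur cover $H$, which is a finite $p$-group with $H'\cong G\wedge G$. It also has a CP cover \cite{JM18}. This is a CP extension $H$ that is a finite $p$-group with $H'\cong G\cwedge G$.

\begin{lemma}
\label{l:cp}
If $H$ is a CP extension of $G$, then $H'$ is a homomorphic image of $G\cwedge G$.
\end{lemma}

\begin{proof}
Lift $F\to G$ to a homomorphism $\theta\colon F\to H$. Since $H=\theta(F)Z$, we have $H'=\theta([F,F])$. Moreover $\theta(\K(F)\cap R)\subseteq\K(H)\cap Z=1$.
\end{proof}

\subsection{The power map}
\label{ss:power}

Let $H$ be a group, let $q$ be a power of $p$, and let $Z$ be a central subgroup that contains $x^q$ for all $x\in H$. Define $f\colon H\to Z$ by $f(x)=x^q$. When dealing with values of $f$ we write $Z$ additively. For $x,y\in H$ and $z\in Z$ we have
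\begin{equation}
\label{eq:f}
f(xy)=f(yx),\qquad f(x^p)=pf(x),\qquad f(xz)=f(x)+f(z).
\end{equation}
The first equality holds because $f(xy)$ and $f(yx)$ are conjugate and central. Extend $f$ to an additive map $\Z H\to Z$. Then $f(uv)=f(vu)$ for all $u,v\in\Z H$.

Fix a normal subgroup $A$ of $H$. Let $J$ be the ideal of $\Z H$ generated by the elements $n-1$ with $n\in A$, and put
$$D_m=f(J^m)\qquad(m\ge1).$$
These form a descending chain of subgroups of $Z$.

\subsection{A collection lemma}
\label{ss:collect}

The next lemma is an instance of the fact that a product of homomorphisms into a nilpotent group is a polynomial map \cite{Lei02}. We include the standard argument with cubes.

\begin{lemma}
\label{l:degree}
If $A$ has class at most $k$, then $D_{k+1}=0$.
\end{lemma}

\begin{proof}
Put $m=k+1$. As $A$ is normal, $J^m$ is spanned by the elements $u=h(n_1-1)\cdots(n_m-1)$ with $h\in H$ and $n_i\in A$. For $S\subseteq\{1,\dots,m\}$, let $n_S$ be the product of the $n_i$ with $i\in S$, taken in increasing order. Then
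$$(hn_S)^q=h^qc_S,\qquad c_S=n_S^{h^{q-1}}\cdots n_S^{h}\,n_S\in A\cap Z,$$
and therefore $f(u)=\sum_S(-1)^{m-|S|}c_S$.

Consider the group of all tuples of elements of $A$ indexed by the sets $S$. For $x\in A$ and a nonempty set $T$, let $x^{[T]}$ be the tuple with entry $x$ at every $S\supseteq T$ and entry $1$ elsewhere. Let $C_j$ be generated by all $x^{[T]}$ with $|T|\ge j$ and $x\in\gamma_{|T|}(A)$. The identity
$$[x^{[T]},y^{[U]}]=[x,y]^{[T\cup U]}$$
shows that $C_j$ is normal in $C_1$. It also shows that generators belonging to distinct sets of size $j$ commute modulo $C_{j+1}$. Hence every element of $C_1$ is a product $\prod_Td_T^{[T]}$ with $d_T\in\gamma_{|T|}(A)$, where smaller sets $T$ precede larger ones.

The tuple $(c_S)_S$ is a product of tuples $(n_i^{h^j})^{[\{i\}]}$, so it lies in $C_1$. Thus
$$c_S=\prod_{\emptyset\ne T\subseteq S}d_T$$
for suitable $d_T\in\gamma_{|T|}(A)$. Induction on $|S|$ shows that every $d_S$ lies in $Z$. M\"obius inversion now gives $f(u)=d_{\{1,\dots,m\}}$, and this element belongs to $\gamma_{k+1}(A)=1$.
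\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

\noindent
We first prove two power identities, keeping the notation of Subsection \ref{ss:power}. We then derive the theorem and its corollaries from them.

\subsection{Normal subgroups of arbitrary class}
\label{ss:arbitrary}

Let $m\ge1$, and choose $n_1,\dots,n_m\in A$ and $h_1,\dots,h_m\in H$. Regard
$$x=h_1n_2h_2\cdots n_mh_m$$
as a word in which the $n_i$ are distinct letters. For $S\subseteq\{2,\dots,m\}$, let $x_S$ be obtained from $x$ by deleting the letters $n_i$ with $i\notin S$. For $t\ge1$ put
$$T(t)=\sum_{S\subseteq\{2,\dots,m\}}(-1)^{m-1-|S|}\bigl(f(n_1x_S^t)-f(x_S^t)\bigr).$$
Expanding the product below, we see that
\begin{equation}
\label{eq:T1}
T(1)=f\bigl((n_1-1)h_1(n_2-1)h_2\cdots(n_m-1)h_m\bigr).
\end{equation}
The elements of the form \eqref{eq:T1} generate $D_m$, because $f(uv)=f(vu)$. On the other hand, every $x_S^q$ lies in $Z$, so \eqref{eq:f} gives
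\begin{equation}
\label{eq:Tq}
T(q)=\begin{cases}f(n_1)&\text{if }m=1,\\0&\text{if }m\ge2.\end{cases}
\end{equation}
The following lemma connects the two.

\begin{lemma}
\label{l:rotate}
For every $t\ge1$ we have $pT(t)-pT(pt)\in pD_{m+1}+D_{pm}$.
\end{lemma}

\begin{proof}
Consider the word $\omega=(n_1x^t)^p$, which consists of $p$ identical blocks. For $U\subseteq\{1,\dots,m\}$, let $\omega_U$ be obtained from $\omega$ by deleting all letters $n_i$ with $i\notin U$. Since $f(y^p)=pf(y)$ for $y\in H$, we have
$$pT(t)=\sum_U(-1)^{m-|U|}f(\omega_U).$$

Let $\Omega$ be the set of positions of $\omega$ occupied by the letters $n_1,\dots,n_m$. For $X\subseteq\Omega$, define $u_X\in J^{|X|}$ as follows: at each position in $X$ replace the letter $n_i$ by $n_i-1$, and delete the letters at all other positions of $\Omega$. Writing $n_i=1+(n_i-1)$ shows that $\omega_U$ is the sum of the $u_X$ over those $X$ that involve only letters indexed by $U$. Call $X$ \emph{full} if it involves every one of $n_1,\dots,n_m$. By inclusion and exclusion,
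\begin{equation}
\label{eq:full}
pT(t)=\sum_{X\text{ full}}f(u_X).
\end{equation}

The cyclic group of order $p$ acts on $\Omega$ by rotating the blocks. A rotation permutes the $p$ block factors of $u_X$ cyclically, so it does not change $f(u_X)$. We divide the full sets into three classes.

\begin{enumerate}[(a)]
\item \emph{Sets fixed by the rotations.} Such a set involves each letter at least $p$ times, so $f(u_X)\in D_{pm}$.

\item \emph{Sets involving $n_1$ exactly once.} Each orbit has size $p$, and exactly one of its members contains the first position of $\omega$. Deleting the other occurrences of $n_1$ turns $\omega$ into $n_1x^{pt}$. By inclusion and exclusion again, the sum of $u_X$ over these representatives is
$$(n_1-1)\sum_{S\subseteq\{2,\dots,m\}}(-1)^{m-1-|S|}x_S^{pt}.$$
This class therefore contributes $pT(pt)$ to \eqref{eq:full}.

\item \emph{The remaining sets.} They involve $n_1$ at least twice, so $|X|\ge m+1$. They fall into orbits of size $p$, and their contribution lies in $pD_{m+1}$.
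\end{enumerate}
Adding the three contributions proves the lemma.
\end{proof}

\begin{proposition}
\label{p:identity}
Let $H$ be a group in which all $q$-th powers are central, where $q$ is a power of $p$. Let $A$ be a normal subgroup of class at most $k$, where $k\ge1$. Then
$$(wh)^{\rho(k)q}=w^{\rho(k)q}h^{\rho(k)q}\qquad\text{for all }w\in A,\ h\in H.$$
\end{proposition}

\begin{proof}
Summing Lemma \ref{l:rotate} over $t=1,p,\dots,q/p$ gives
\begin{equation}
\label{eq:tele}
pT(1)-pT(q)\in pD_{m+1}+D_{pm}.
\end{equation}
For $m\ge2$, it follows from \eqref{eq:T1} and \eqref{eq:Tq} that $pD_m\subseteq pD_{m+1}+D_{pm}$. We have $D_m=0$ for $m>k$ by Lemma \ref{l:degree}, and $D_{p(m+1)}\subseteq D_{pm}$. Descending induction on $m$ therefore yields
\begin{equation}
\label{eq:jump}
pD_m\subseteq D_{pm}\qquad(m\ge2).
\end{equation}

Now take $m=1$, $n_1=w$ and $h_1=h$, and put $\delta=f(wh)-f(h)-f(w)$. Then $\delta=T(1)-T(q)$, so \eqref{eq:tele} and \eqref{eq:jump} give $p\delta\in pD_2+D_p\subseteq D_p$. Write $\rho(k)=p^a$, where $a\ge1$. Repeated use of \eqref{eq:jump} shows that $p^a\delta\in D_{p^a}$. This group is zero, since $p^a>k$.
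\end{proof}

\subsection{Normal subgroups of class less than $p$}
\label{ss:small}

We use the Lazard correspondence in the following form \cite[Chapter 10]{Khu98}. A finite $p$-group $A$ of class less than $p$ carries the structure of a Lie ring of the same class, with the same automorphisms and with $sv=v^s$ for $s\in\Z$. The group product is given by the Baker--Campbell--Hausdorff formula, whose terms of degree less than $p$ have denominators prime to $p$. If $z$ is central in $A$, then $v+z=vz$ for all $v\in A$.

We also need an elementary fact. Let $P(s)=\sum_{j<p}s^jc_j$ have coefficients in a finite abelian $p$-group. The Vandermonde matrix of $0,1,\dots,p-1$ is invertible modulo $p$. Hence the $c_j$ are determined by the values of $P$ on $\Z$, and they lie in the subgroup generated by these values.

\begin{proposition}
\label{p:cp}
Let $H$ be a finite $p$-group and $q$ a power of $p$. Let $Z$ be a central subgroup that contains all $q$-th powers and satisfies $Z\cap\K(H)=1$. If $A$ is a normal subgroup of class less than $p$, then
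$$(wh)^q=w^qh^q\qquad\text{for all }w\in A,\ h\in H.$$
\end{proposition}

\begin{proof}
Fix $w\in A$. For $h\in H$, let $\sigma$ be the automorphism of the Lie ring $A$ induced by $h$, and put $P_h(s)=f(hw^s)-f(h)$ for $s\in\Z$. Then $P_h(s)$ is the group product of
$$s\sigma^{q-1}w,\ \dots,\ s\sigma w,\ sw,$$
and it lies in $A\cap Z$. By the Baker--Campbell--Hausdorff formula,
$$P_h(s)=\sum_{j=1}^{p-1}s^jc_j(h),\qquad c_1(h)=(1+\sigma+\dots+\sigma^{q-1})w.$$
By the fact above, all $c_j(h)$ lie in $A\cap Z$.

The element $qw=f(w)$ also lies in $A\cap Z$, and hence so does $z=c_1(h)-qw$. We have
$$z=(\sigma-1)v,\qquad\text{where}\quad v=\sum_{i=1}^{q-1}(1+\sigma+\dots+\sigma^{i-1})w.$$
Thus $v^h=v+z=vz$, so that $z=[v,h]\in Z\cap\K(H)=1$. We conclude that
\begin{equation}
\label{eq:deriv}
c_1(h)=f(w)\qquad\text{for every }h\in H.
\end{equation}

For $r\in\Z$ we have $P_{hw^r}(s)=P_h(r+s)-P_h(r)$. Comparing the coefficients of $s$ and applying \eqref{eq:deriv} to $hw^r$, we obtain
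$$\sum_{j=1}^{p-1}jr^{j-1}c_j(h)=f(w)\qquad\text{for all }r\in\Z.$$
It follows that $jc_j(h)=0$, and hence $c_j(h)=0$, for $2\le j\le p-1$. Therefore $f(wh)=f(hw)=f(h)+P_h(1)=f(h)+f(w)$.
\end{proof}

\subsection{The exponent of the derived subgroup}
\label{ss:derived}

The next lemma turns a power identity into an exponent bound.

\begin{lemma}
\label{l:descent}
Let $H$ be a finite group in which all $s$-th powers are central. Let $W$ be a normal subgroup generated by elements $w$ that satisfy
\begin{equation}
\label{eq:linear}
(wh)^s=w^sh^s\qquad\text{for all }h\in H.
\end{equation}
Then $\exp H'$ divides $s\cdot\exp\bigl((H/W)\cwedge(H/W)\bigr)$.
\end{lemma}

\begin{proof}
The elements satisfying \eqref{eq:linear} are closed under multiplication, so \eqref{eq:linear} holds for all $w\in W$. In particular, $w\mapsto w^s$ is a homomorphism on $W$, and it is invariant under conjugation by $H$. Its kernel $Y$ is normal in $H$, and $W/Y$ is central in $H/Y$.

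Suppose that $x,y\in H$ and $[x,y]\in W$. Since $s$-th powers are central,
$$x^s=(x^y)^s=(x[x,y])^s=([x,y]x)^s=[x,y]^sx^s.$$
Hence $[x,y]\in Y$, and $H/Y$ is a CP extension of $H/W$. Let $b$ be the exponent of $(H/W)\cwedge(H/W)$. By Lemma \ref{l:cp}, every $u\in H'$ satisfies $u^b\in Y$, and so $u^{bs}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $q=\exp G$. Let $H$ be a Schur cover of $G$ in case (1), and a CP cover of $G$ in cases (2) and (3). Let $Z$ be the kernel of $H\to G$. In the three cases put, respectively,
$$s=\rho(k+1)q,\qquad s=\rho(k)q,\qquad s=q.$$

Suppose that $w\in H$ maps to an element of $G$ satisfying \eqref{eq:levi}, and let $h\in H$. The subgroup $A=\langle w^{h^i}\mid i\in\Z\rangle$ is normal in $\langle w,h\rangle Z$, and $\gamma_{k+1}(A)\le Z$. Thus $A$ has class at most $k+1$. In cases (2) and (3), the left-normed commutators of weight $k+1$ in elements of $A$ lie in $Z\cap\K(H)=1$, so $A$ has class at most $k$.

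Now apply Proposition \ref{p:identity} to $\langle w,h\rangle Z$ in cases (1) and (2), and Proposition \ref{p:cp} in case (3). This gives $(wh)^s=w^sh^s$. The elements $w$ under consideration generate the preimage of $\LL_k(G)$ in $H$, so every element of that preimage satisfies \eqref{eq:linear}. Lemma \ref{l:descent}, with $W$ the preimage of $N$, shows that $\exp H'$ divides $sb$. Finally, $H'\cong G\wedge G$ in case (1), and $H'\cong G\cwedge G$ in cases (2) and (3).
\end{proof}

The same argument gives a quantitative form of Schur's theorem on the derived subgroup.

\begin{theorem}
\label{t:schur}
If $H$ is a finite $p$-group with $H'\le\LL_k(H)$, then $\exp H'$ divides $\rho(k)\cdot\exp(H/Z(H))$. In particular, if $H'$ has class at most $k$, then
$$\exp H'\le pk\cdot\exp(H/Z(H)).$$
\end{theorem}

\begin{proof}
Put $s=\rho(k)\exp(H/Z(H))$. By Proposition \ref{p:identity}, applied to the subgroups $\langle w,h\rangle$, the defining generators of $\LL_k(H)$ satisfy \eqref{eq:linear}. Apply Lemma \ref{l:descent} with $W=\LL_k(H)$. The quotient $H/W$ is abelian, so $(H/W)\cwedge(H/W)$ is trivial.
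\end{proof}

\subsection{Consequences}
\label{ss:consequences}

\begin{proof}[Proof of Corollary \ref{c:linear}]
Apply Theorem \ref{t:main} with $N=G'$, so that $b=1$. Recall that $\M(G)\le G\wedge G$ and $\B_0(G)\le G\cwedge G$. This proves (1) and (2). For (3), note that $k+1<\exp G$ implies that $\rho(k+1)$ divides $\exp G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:more}]
(1) Let $P$ be a Sylow $p$-subgroup of $G$, where $p$ divides $|G|$. The $p$-part of $\M(G)$ is a homomorphic image of $\M(P)$, and $\exp\M(P)$ divides $\rho(k+1)\exp P$ by Theorem \ref{t:main}. The number $\rho(k+1)$ equals $p$ times the $p$-part of $\lcm(1,\dots,k+1)$.

(2) Let $w\in G'$ and $g\in G$, and put $A=\langle w^{g^i}\mid i\in\Z\rangle$. The quotient $A/(A\cap\gamma_3(G))$ is cyclic, so $A'=[A,A\cap\gamma_3(G)]\le\gamma_5(G)$. It follows that $\gamma_p(A)\le\gamma_{2p+1}(G)=1$. Hence $G'\le\LL_{p-1}(G)$, and Corollary \ref{c:linear} applies.

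(3) If $\ell=0$, then $G$ is abelian and $G\cwedge G=1$. Otherwise apply Theorem \ref{t:main}(3) with $N=N_1$ and $k=p-1$, and use induction on $\ell$ for $G/N_1$.
\end{proof}

\begin{remark}
\label{r:examples}
Consider the group of upper unitriangular $n\times n$ matrices over a finite ring of $p$-power order. For $1\le j<n$, the matrices whose nonzero off-diagonal entries lie in rows $\le j$ and columns $>j$ form an abelian normal subgroup, and these subgroups generate the group. Hence every quotient $G$ of such a group satisfies $G=\LL_1(G)$. Thus $\exp\B_0(G)$ divides $\exp G$, and $\exp\M(G)$ divides $p\exp G$ for odd $p$ and $4\exp G$ for $p=2$. The class and the derived length of these groups are unbounded.
\end{remark}

\begin{remark}
Vaughan-Lee \cite{VL20,VL21} constructed a group $G$ of exponent $5$ and class $9$ with $\exp\M(G)=25$. Its derived subgroup has class at most $4$, so Corollary \ref{c:linear}(2) fails if $\B_0(G)$ is replaced by $\M(G)$. A Schur cover $H$ of $G$ has class at most $10$, and the proof of Corollary \ref{c:more}(2) shows that $H'\le\LL_4(H)$. Hence the divisibility in Theorem \ref{t:schur} is an equality for this group, with $p=5$ and $k=4$.
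\end{remark}

\end{document}
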